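\documentclass[headings=small,paper=a4]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,booktabs,hyperref}

\newcommand{\CC}{\mathbb{C}}\newcommand{\QQ}{\mathbb{Q}}\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fo}{\mathfrak{o}}\newcommand{\fp}{\mathfrak{p}}\newcommand{\fb}{\mathfrak{b}}
\newcommand{\be}{\mathbf{e}}\newcommand{\bff}{\mathbf{f}}
\newcommand{\cF}{\mathcal{F}}\newcommand{\cH}{\mathcal{H}}\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}\newcommand{\Sq}{\mathscr{S}}\newcommand{\sE}{\mathsf{E}}
\newcommand{\St}{\mathrm{St}}\newcommand{\Ione}{\mathbf{1}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\GSp}{GSp}\DeclareMathOperator{\Sp}{Sp}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\Mp}{Mp}\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Or}{O}\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\tr}{tr}
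\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\ind}{ind}\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{\begin{large}Uniformly Bounded Representations of GSp(4)\end{large}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Uniform boundedness on a Hilbert space is a weakening of unitarity.
Let $F$ be a finite extension of $\QQ_p$, for any prime $p$.
We classify the uniformly bounded irreducible smooth representations of $\GSp(4,F)$ and $\Sp(4,F)$ by explicit conditions on their exponents.
\end{abstract}

\section{Introduction}
Let $G$ be a reductive group over a finite extension $F$ of $\QQ_p$. An admissible representation $(\pi,V)$ of $G$ is \emph{uniformly bounded} if there are a pre-Hilbert norm on $V$ and a constant $C$ with
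\[ \|\pi(g)v\|\leq C\|v\|\qquad\text{for all } g\in G,\ v\in V. \]
The irreducible representations of this kind form the \emph{uniformly bounded dual}, which contains the unitary dual. For Lie groups, Ehrenpreis and Mautner \cite{EM} and Kunze and Stein \cite{KS} found non-unitary examples by continuing induced representations off the unitary axis. This raises the problem of how far such families extend, and whether there are other examples.\footnote{For $p$-adic groups of rank one, see Sally \cite{Sa} on $\SL(2,F)$, and Mantero and Zappa \cite{MZ} and Haagerup, Steenstrup and Szwarc \cite{HSS} on trees. In higher rank, Kunze and Stein \cite{KS} and Cowling \cite{Co} construct families of principal series representations, without a classification. For more history see \cite{ACD}. We know of no earlier determination of the uniformly bounded dual of a symplectic group of rank two.}

We solve this problem for $G=\GSp(4,F)$, with no restriction on $p$. Four families contain non-unitary members. Two of them pass through the points where the complementary series end, and stop at points where nothing becomes reducible.

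\subsection{Main result}
For a character $\chi$ of $F^\times$ define $e(\chi)$ by $|\chi|=|\cdot|^{e(\chi)}$. For an essentially square-integrable representation $\tau$ of $\GL(2,F)$ with central character $\omega_\tau$, put $e(\tau)=e(\omega_\tau)/2$. We write $\chi_1\times\chi_2\rtimes\sigma$, $\tau\rtimes\sigma$ and $\chi\rtimes\tau$ for normalized induction from the Borel, Siegel and Klingen parabolic. The types I--XI are those of \cite{ST,RS}.

\begin{theorem}\label{thm:main}
An irreducible smooth representation $\pi$ of $\GSp(4,F)$ is uniformly bounded if and only if its central character is unitary and one of the following holds:
\begin{enumerate}
\item[i)] $\pi=\chi_1\times\chi_2\rtimes\sigma$ is of type I and $|e(\chi_1)|+|e(\chi_2)|<1$,
\item[ii)] $\pi=\tau\rtimes\sigma$ is of type IIa or X and $|e(\tau)|<1/2$,
\item[iii)] $\pi=\chi\Ione_{\GL(2)}\rtimes\sigma$ is of type IIb and $|e(\chi)|<1$,
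\item[iv)] $\pi=\chi\rtimes\tau$ is of type IIIa or VII and $|e(\chi)|<3/2$,
\item[v)] $\pi$ is unitarizable.
\end{enumerate}
\end{theorem}
Section~\ref{sec:proof} contains the proof. Section~\ref{sec:table} lists the result type by type.

\begin{corollary}
An irreducible smooth representation of $\Sp(4,F)$ is uniformly bounded if and only if it occurs in the restriction of a representation from Theorem~\ref{thm:main}.
For $1/2<s<1$, the irreducible spherical representation $|\det|^s\rtimes|\cdot|^{-s}$ of $\GSp(4,F)$ is Hermitian and uniformly bounded, but not unitarizable.
\end{corollary}
\begin{proof}
Every irreducible representation of $\Sp(4,F)$ is a direct summand of an irreducible representation of $\GSp(4,F)$ with unitary central character, so Lemma~\ref{lem:basic}\,iii) gives the first claim. The representation in the second claim is of type IIb. It is isomorphic to its complex conjugate and to its contragredient, and it is not unitarizable by \cite[Table A.2]{RS}.
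\end{proof}

\section{Preliminaries}
Let $\fo\supset\fp=\varpi\fo$ be the ring of integers of $F$ and its maximal ideal. Put $q=\#\fo/\fp$ and $\nu=|\cdot|$. Fix a character $\psi$ of $F$ with conductor $\fo$ and a set $\Sq$ of representatives for the finite group $F^\times/F^{\times2}$. The symbols $\ll$ and $\asymp$ denote one-sided and two-sided inequalities up to positive constants.

\subsection{Bounded norms}
All norms and seminorms come from Hermitian forms, unless stated otherwise. A seminorm is \emph{$H$-bounded} if $\|hv\|\leq C\|v\|$ for all $h$ in a group $H$ and all $v$.

\begin{lemma}\label{lem:basic}
i) A bounded norm on an admissible representation is equivalent to one that is invariant under a given solvable or compact subgroup. Smooth linear forms are continuous for it.

ii) Uniform boundedness passes to subquotients and, with control of the constant, to normalized parabolic induction.

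iii) An irreducible representation of $\GSp(4,F)$ with unitary central character is uniformly bounded if it has a non-zero $\Sp(4,F)$-bounded seminorm. The constant is the same.
\end{lemma}
\begin{proof}
Average the form with an invariant mean. The projection onto the invariants of a compact open subgroup is bounded and has finite rank. Hence smooth linear forms are continuous and subrepresentations are closed. For induction use $\int_K\|f(k)\|^2dk$ over a special maximal compact subgroup $K$. For iii) use $\sum_i\|g_iv\|^2$, where the $g_i$ represent the finitely many cosets of $F^\times\Sp(4,F)$. Its kernel is a proper subrepresentation.
\end{proof}

Let $\pi_z$, $z\in\CC$, be parabolically induced from the twists of an admissible representation by the powers $\theta^z$ of a positive unramified character. Assume that $\theta^z$ is periodic in $z$. By restriction to $K$, all $\pi_z$ act on one space $V$.

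\begin{lemma}\label{lem:interpol}
Suppose the $\pi_z$ with $\re z\in\{\alpha,\beta\}$ are uniformly bounded with a common constant $C$. Then every irreducible $\pi_{z_0}$ with $\alpha<\re z_0<\beta$ is uniformly bounded.\footnote{The proof is complex interpolation of families of norms as in \cite{CCRSW}, applied to the invariants of congruence subgroups.}
\end{lemma}
\begin{proof}
Fix a finite set $\Gamma\subset G$. Let $\epsilon$ be the projection onto the invariants of an open subgroup of $K$. The operators $T_g(z)=\epsilon\pi_z(g)\epsilon$ on the finite-dimensional space $\epsilon V$ are entire and periodic in $z$. For each boundary point $z$ of the strip there is a norm on $\epsilon V$ with $\|T_g(z)\|\leq C^2$. By compactness, we can choose norms that are piecewise constant along the boundary, finite in number, and satisfy $\|T_g(z)\|\leq C^2+1$ for $g\in\Gamma$.

By the Wiener--Masani factorization theorem \cite{WM}, these norms are almost everywhere of the form $\|A(z)v\|$. Here $\|\cdot\|$ is a fixed norm, and $A$, $A^{-1}$ are bounded and holomorphic in the strip. By the maximum principle for $AT_gA^{-1}$, the bound $C^2+1$ also holds for $T_g(z_0)$ and the norm $\|A(z_0)v\|$.

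Scale this norm so that a fixed $v_0\neq0$ has length one, and let $\Gamma$ and $\epsilon$ increase. Every $v$ is a linear combination of translates of $v_0$, so its length stays bounded. The limit along an ultrafilter is a non-zero $G$-bounded seminorm, hence a norm.
\end{proof}

\subsection{Sobolev norms and \texorpdfstring{$\SL(2)$}{SL(2)}}
Let $\lambda,\kappa>0$, let $(m_j)_{j\geq0}$ be a sequence and put $a_j=m_j-\kappa m_{j+1}$. A Neumann series in the left or right shift gives the discrete Hardy inequalities
\begin{equation}\label{eq:hardy}
\sum\lambda^j|m_j|^2\asymp
\begin{cases}\sum\lambda^j|a_j|^2&\text{if $\kappa^2<\lambda$ and the left side is finite,}\\
|m_0|^2+\sum\lambda^j|a_j|^2&\text{if }\kappa^2>\lambda.\end{cases}
\end{equation}

For $r>0$ and closed subspaces $\cF_0\subset\cF_1\subset\dots$ of a Hilbert space, the \emph{Sobolev norm} is
\[\|f\|_r^2=\|f\|^2+\sum_{k\geq0}q^{2rk}\dist(f,\cF_k)^2.\]
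Subspaces $\cF_k'$ with $\cF_{k-c}\subset\cF_k'\subset\cF_{k+c}$ for large $k$ give an equivalent norm. On a compact open subset of $F^n$ we take for $\cF_k$ the functions that are constant on cosets of $(\fp^k)^n$. Pull-back along a surjective analytic submersion preserves this norm up to constants, and multiplication by a locally constant function is bounded.

\begin{lemma}\label{lem:sobolev}
Let $f$ be locally constant on $\fo^n$. If $r<n/2$, or if $r>n/2$ and $f(0)=0$, then
\[\|f\|_r^2\asymp\sum_{j\geq0}q^{(2r-n)j}\,\bigl\|f(\varpi^j\,\cdot\,)|_{\fo^n\setminus\varpi\fo^n}\bigr\|_r^2.\]
For $r>n/2$ and arbitrary $f$ we have $|f(0)|\ll\|f\|_r$.
\end{lemma}
\begin{proof}
Write $f=f'+f''$, where on every shell $\varpi^j\fo^n\setminus\varpi^{j+1}\fo^n$ the function $f'$ has mean zero and $f''$ is constant. Both sides are additive for this decomposition. For $f'$ they agree shell by shell up to constants, because $\sum_{k\leq j}q^{2rk}\asymp q^{2rj}$.

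Let $m_j$ be the mean of $f''$ on $\varpi^j\fo^n$ and put $\lambda=q^{2r-n}$. For $f''$ the two sides are equivalent to
\[|m_0|^2+\sum\lambda^j|m_j-m_{j+1}|^2\qquad\text{and}\qquad\sum\lambda^j|m_j-q^{-n}m_{j+1}|^2.\]
By \eqref{eq:hardy}, both are $\asymp\sum\lambda^j|m_j|^2$. For the last claim apply Cauchy--Schwarz to $f(0)=m_0+\sum(m_{j+1}-m_j)$.
\end{proof}

The discs $\fb=\beta+\alpha\fo$ in $F$ are the vertices of a $(q+1)$-regular tree. A function $f\in C_c^\infty(F)$ with integral zero has a finite \emph{Haar expansion} $f=\sum f_\fb$. Here $f_\fb$ is supported on $\fb$, has integral zero and is constant on the $q$ maximal proper subdiscs of $\fb$.

\begin{lemma}\label{lem:haar}
Let $1/4<r<1/2$. Uniformly for such $f$ and all separable polynomials $S$ of degree two,
\[\int_F|f(x)|^2|S(x)|^{2r}dx\asymp\sum_\fb\|f_\fb\|^2\sup_\fb|S|^{2r}.\]
\end{lemma}
\begin{proof}
After an affine substitution and scaling, $S=x^2-b$ with $b\in\Sq$. The discs on which $|S|$ is not constant form a subtree. It consists of a finite part, a ray $\fp^{-j}$, and a ray $x_0+\fp^j$ for each root $x_0\in F$, where $j\geq j_0$. For large $j_0$, the weight is constant on the shell between two consecutive discs of a ray. Apart from the roots, $F$ is partitioned into these shells and finitely many discs outside the subtree.

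Write $f=f'+f''$, where on each part $f'$ has mean zero and $f''$ is constant. Both sides are additive, and for $f'$ they agree termwise up to constants.

Let $m_j$ be the means of $f''$ along a ray. For the ray $\fp^{-j}$ we have $m_j=0$ for large $j$. Its contributions to the left and right side are equivalent to $\sum\lambda^j|m_j-\kappa m_{j+1}|^2$ with $\lambda=q^{1+4r}$, and with $\kappa=q$ and $\kappa=1$ respectively. For the ray of a root the same holds with $\lambda=q^{-1-2r}$, and with $\kappa=q^{-1}$ and $\kappa=1$. Since
\[q^2<q^{1+4r}\qquad\text{and}\qquad q^{-2}<q^{-1-2r}<1,\]
we can apply \eqref{eq:hardy}. On the right side, the initial term of the ray of a root is controlled by the ray $\fp^{-j}$ and the finitely many components in between. So each side is equivalent to the sum of $\sum\lambda^j|m_j|^2$ over all rays, plus the squared absolute values of $f''$ on the remaining discs.
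\end{proof}

Let $\Mp$ be the metaplectic double cover of $\SL(2,F)$. Write $n(x)$ and $\bar n(x)$ for the canonical lifts of the upper and lower unipotent matrices, and $d(t)$ and $w$ for lifts of $\diag(t,t^{-1})$ and the Weyl element. Let $\mu$ be a character, genuine or not, of the preimage of the diagonal torus. Put $|\mu(d(t))|=|t|^{e(\mu)}$ and let $I(\mu)$ be the normalized principal series.

For a smooth representation $W$ of $\Mp$, let $v\mapsto v_b$ be the projection onto the coinvariants $W_b$ for $n(x)\mapsto\psi(bx)$. Seminorms on the spaces $W_b$, $b\in\Sq$, define a \emph{Kirillov seminorm} on $W$, possibly infinite:
\[\|v\|^2=\sum_{b\in\Sq}\int_{F^\times}\|(d(t)v)_b\|^2\,d^\times t.\]
Regard $\varphi\in I(\mu)$ as the function $x\mapsto\varphi(wn(x))$. The space $I(\mu)_b$ is a line, with coordinate the principal value integral $\hat\varphi(b)=\int\varphi(x)\psi(-bx)dx$. If $e(\mu)=-2r$, it follows that
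\begin{equation}\label{eq:kirillov}
\|\varphi\|^2=\int_F|\hat\varphi(y)|^2|y|^{2r}dy
\end{equation}
is a Kirillov seminorm.

\begin{lemma}\label{lem:rankone}
For $0<r<1/2$, formula \eqref{eq:kirillov} defines a finite $\Mp$-bounded norm on $I(\mu)$. The constant is uniform under unitary unramified twists of $\mu$. The truncations of $\varphi$ to $\fp^{-k}$ converge to $\varphi$.\footnote{For $\SL(2,F)$ this is due to Sally \cite{Sa}.}
\end{lemma}
\begin{proof}
For $\varphi\in C_c^\infty(F)$, Plancherel's formula, Lemma~\ref{lem:sobolev} and scaling give
\[\|\varphi\|^2\asymp\sum_{j\in\ZZ}q^{(2r-1)j}\|\varphi(\varpi^j\,\cdot\,)|_{\fo^\times}\|_r^2.\]
The element $w$ acts by $\varphi(x)\mapsto\eta(x)|x|^{2r-1}\varphi(-1/x)$. Here $|\eta|=1$, and $\eta$ is invariant under a fixed open subgroup of $\fo^\times$. So any $\varphi\in I(\mu)$ is a multiple of $\eta(x)|x|^{2r-1}$ for large $|x|$, and the sum converges for it. Its truncations form a Cauchy sequence whose Fourier transforms converge pointwise on $F^\times$. Hence the equivalence holds on all of $I(\mu)$. The sum is preserved by $w$ up to constants, and the Borel subgroup acts isometrically. Now use the Bruhat decomposition.
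\end{proof}

\subsection{The group \texorpdfstring{$\GSp(4)$}{GSp(4)}}
From now on $G=\GSp(4,F)$ and $G'=\Sp(4,F)$, with respect to a symplectic basis $\be_1,\be_2,\bff_1,\bff_2$. The Siegel parabolic $P$ stabilizes $\langle\be_1,\be_2\rangle$ and the Klingen parabolic $Q$ stabilizes $\langle\be_1\rangle$. Put
\[m(A)=\begin{pmatrix}A&\\&A^{-t}\end{pmatrix},\qquad n(X)=\begin{pmatrix}1&X\\&1\end{pmatrix},\qquad u(x)=\begin{pmatrix}1&x\\&1\end{pmatrix}\in\GL(2,F)\]
for $A\in\GL(2,F)$ and symmetric $X$. The $n(X)$ form a group $N$, with root subgroups $N_{11},N_{12},N_{22}$. The unipotent radical $U=m(u(F))N_{11}N_{12}$ of $Q$ is a Heisenberg group with center $N_{11}$. Let $L\cong\SL(2,F)$ be the subgroup acting on $\langle\be_2,\bff_2\rangle$, and put $J=LU$. In $L$ we have $d(t)=m(\diag(1,t))$, and the upper unipotent subgroup is $N_{22}$. By the Bruhat decomposition,
\begin{equation}\label{eq:generation}
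\text{every element of $G'$ is a product of at most five elements of $(P\cap G')\cup L$.}
\end{equation}

A symmetric matrix $S$ gives a character $\psi(\tr SX)$ of $N$ and a form $S(\xi)=\xi^tS\xi$. Let $v\mapsto v_S\in V_S$ be the projection of a smooth representation $V$ onto its coinvariants for this character. The element $m(A)$ induces a bijection $V_{A^tSA}\to V_S$.

For $a\in F^\times$ let $\omega_a$ be the Weil representation of $\Mp\ltimes U$ on $C_c^\infty(F)$ with central character $\psi_a=\psi(a\,\cdot\,)$. We use the model in which $m(u(x))$ acts by translation and $n(z)$ by $\psi(azx^2)$. By the Stone--von Neumann theorem, the $(N_{11},\psi_a)$-coinvariants of $V$ are $\omega_a\otimes W^a$ for a genuine representation $W^a$ of $\Mp$, the \emph{Fourier--Jacobi module}.\footnote{Compare Weissman \cite{We}, also for the use of \eqref{eq:FJ} on degenerate principal series.} The functor $V\mapsto W^a$ is exact, and evaluation at $0\in F$ gives
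\[V_{\diag(a,b)}=W^a_b.\]
Let $J_0=d(F^\times)N$. A character $\chi$ of $F^\times$ and the character $\psi(aX_{11})$ define a character $\chi\psi_a$ of $J_0$. Inducing first to $J_0U$, we find for unnormalized compact induction
\begin{equation}\label{eq:FJ}
\ind_{J_0}^J(\chi\psi_a)\cong\omega_a\otimes I(\mu),\qquad e(\mu)=e(\chi)-\tfrac32.
\end{equation}

We also use Casselman's theorem \cite[\S4]{Ca}. The normalized Jacquet modules of $\pi$ and $\pi^\vee$ along opposite parabolics are in perfect duality. For sufficiently contracting $t$ in the center of the Levi subgroup, $\langle\pi(t)v,v'\rangle$ is $\delta^{1/2}(t)$ times the corresponding matrix coefficient of the Jacquet module.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
The first two propositions give the necessary conditions. The other four construct bounded norms.

\begin{proposition}\label{prop:necQ}
Let $\pi$ be irreducible and uniformly bounded. If its normalized Jacquet module along $Q$ has a constituent $\chi\otimes\tau$ with $\tau$ infinite-dimensional, then $e(\chi)>-3/2$.\footnote{Factoring out the Weil representation is Howe's method for unitary representations \cite{Ho}. The end of the proof is the argument of Howe and Moore \cite{HM}.}
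\end{proposition}
\begin{proof}
Replace $Q$ by the stabilizer of $\langle\be_2\rangle$. Its Levi subgroup contains $N_{11}$ and has $d(F^\times)$ in its center. Choose $k$ so that $1+\fp^k$ consists of squares. Let $\epsilon$ be the spectral projection of $N_{11}$ for the characters $\psi_a$ with $a\in1+\fp^k$. The Kirillov model shows that $\epsilon\neq0$ on $\tau$. So there is a vector $v=\epsilon v$ whose image in the Jacquet module is a $\chi$-eigenvector of $d(F^\times)$. For a suitable smooth linear form $v'$ and small $t$,
\begin{equation}\label{eq:necQ}
\langle\pi(d(t))v,v'\rangle=\chi(t)|t|^2.
\end{equation}

Let $\cH$ be the completion for a bounded $U$-invariant norm. The representations $\omega_{c^2}$ arise from $\omega_1$ by conjugation with $m(\diag(c,1))$, which commutes with $L$. The Stone--von Neumann theorem therefore gives $\epsilon\cH=L^2(F)\otimes\mathcal M$ with two properties. The von Neumann algebra generated by $U$ contains all bounded operators on the first factor, and $\omega_1(g)\otimes1$ implements conjugation by $g\in L$ on $U$. Hence $\pi(g)=\omega_1(g)\otimes\kappa(g)$ for a continuous, genuine, uniformly bounded representation $\kappa$ of $\Mp$.

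Vectors fixed by an open subgroup of $U$ lie in the algebraic tensor product $C_c^\infty(F)\otimes\mathcal M$. Smooth coefficients of $\omega_1(d(t))$ are $O(|t|^{1/2})$. By \eqref{eq:necQ} it suffices to show that $\kappa(d(t))\to0$ weakly as $t\to0$.

Let $h$ be a weak limit point of $\kappa(d(t))h_0$. It is fixed by $\bar n(F)$, since $d(t)^{-1}\bar n(x)d(t)\to1$. So the continuous function $g\mapsto\sup_{g'}\|\kappa(g')(\kappa(g)h-h)\|$ is bi-invariant under $\bar n(F)$. In $\SL(2,F)$ we have
\[\bar n\bigl(\tfrac{t^{-1}-1}{x}\bigr)\,n(x)\,\bar n\bigl(\tfrac{t-1}{x}\bigr)=\sm tx0{t^{-1}}.\]
Letting $x\to0$ shows that a lift of $\diag(t,t^{-1})$ fixes $h$, for every $t$. Such elements contract $n(F)$, so $n(F)$ fixes $h$ too. The two unipotent subgroups generate $\Mp$, and $\kappa$ is genuine. Thus $h=0$.
\end{proof}

The \emph{Siegel exponents} of $\pi$ are the characters $\eta$ by which $\diag(\lambda,\lambda,1,1)$ acts on the constituents of the normalized Jacquet module along $P$. The exponent of $\tau\otimes\sigma$ is $\omega_\tau\sigma$. We call it \emph{generic} if $\tau$ is infinite-dimensional.

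\begin{proposition}\label{prop:necP}
Let $\pi$ be irreducible and uniformly bounded, with a generic Siegel exponent $\eta$. Then $e(\eta)\geq-1/2$. In case of equality, $\eta\eta'=\nu^{-1}\omega_\pi$ for some Siegel exponent $\eta'$.
\end{proposition}
\begin{proof}
Write forms as $s_1\xi_1^2+s_0\xi_1\xi_2+s_2\xi_2^2$. Put $S_0=\xi_1\xi_2$ and $\Omega_k=\{s_1,s_0-1,s_2\in\fp^k\}$. For a compact open set $\Omega$ of forms, let $\sE(\Omega)$ be the spectral projection of $N$ on $V$.

For $v\in V$ and $v'\in V^\vee$, the distribution $\Omega\mapsto\langle\sE(\Omega)v,v'\rangle$ is invariant under an open subgroup of $\GL(2,F)$. On the non-degenerate forms it therefore has a locally constant density $B_S(v,v')$. Put $B=B_{S_0}$. For $|\det A|=1$ we have
\[B_{A^tS_0A}(v,v')=B(m(A)v,m(A)v').\]
The matrix $A(c,x,y)=\sm c{cx}y1$ takes $S_0$ to $(s_1,s_0,s_2)=(cy,\,c+cxy,\,cx)$. For $i+j\geq k\geq1$, Hensel's lemma shows that this is a measure preserving bijection
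\[\{y\in\fp^i,\ c\in1+\fp^k,\ x\in\fp^j\}\longrightarrow\{s_1\in\fp^i,\ s_0\in1+\fp^k,\ s_2\in\fp^j\}.\]
The element $t_\lambda=\diag(\lambda,1,1,\lambda)$ is conjugate to $\diag(\lambda,\lambda,1,1)$. It moves the $N$-spectrum by $(s_1,s_0,s_2)\mapsto(s_1/\lambda,s_0,\lambda s_2)$, and
\[t_\lambda^{-1}m(A(c,x,y))t_\lambda=m(A(c,x/\lambda,\lambda y)).\]

\emph{Step 1: $\lambda\mapsto B(t_\lambda v,v')$ is the Fourier transform of a finite measure.}
Take an $N$-invariant bounded norm. Every small cube near $S_0$ is the image of some $\Omega_k$ under an element of $\GL(2,\fo)$ that fixes $v$. By orthogonality, the ratios $\|\sE(\Omega)v\|^2/\vol\Omega$ for all non-empty $\Omega$ close to $S_0$ agree up to a factor independent of $v$. Their limit over the $\Omega_k$ along an ultrafilter defines a finite seminorm $\|v\|_0$. It is bounded under the group $\{t_\lambda\}$, which fixes $S_0$ and preserves volume. The same construction for the dual norm gives $|B(v,v')|\leq\|v\|_0\|v'\|_0$. So $B(t_\lambda v,v')$ is a coefficient of a uniformly bounded representation of $F^\times$, and such a representation is unitarizable.

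\emph{Step 2: large $\lambda$.}
Choose $k$ so that $m(A(c,x,y))$ fixes $v$ and $v'$ for $c-1,x,y\in\fp^k$. For $|\lambda|\geq1$, the density $B_S(t_\lambda v,v')$ is then constant on $\Omega_k\cap t_\lambda\Omega_k$. Hence
\[\langle\sE(\Omega_k)t_\lambda\sE(\Omega_k)v,v'\rangle=|\lambda|^{-1}\vol(\Omega_k)\,B(t_\lambda v,v').\]
Now $t_\lambda$ is conjugate to $\lambda\cdot t_{1/\lambda}$. By Casselman's theorem, $B(t_\lambda v,v')$ is for large $|\lambda|$ a combination of the characters $\omega_\pi\nu^{-1/2}\eta'^{-1}$, with coefficients polynomial in $\log|\lambda|$.

\emph{Step 3: small $\lambda$.}
The Levi subgroup centralizing all $t_\lambda$ contains $N_{12}$. As in the previous proof, there are $v$ with spectrum in $\{s_0\in1+\fp\}$ and $v'$ such that $\langle t_\lambda v,v'\rangle=\eta(\lambda)|\lambda|^{3/2}$ for small $\lambda$. For some $l$, the distribution attached to $(t_\lambda v,v')$ is supported in the box $s_1\in\fp^{-l}$, $s_0\in1+\fp$, $s_2\in\lambda\fp^{-l}$. Parametrize this box by $A(c,\lambda x,y)$. For small $\lambda$, smoothness of $v$ and $v'$ gives
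\[\langle t_\lambda v,v'\rangle=|\lambda|\int_{1+\fp}\int_{\fp^{-l}}\int_{\fp^{-l}}B\bigl(t_\lambda m(A(c,x,0))v,\ m(A(c,0,y))v'\bigr)\,dx\,dy\,dc.\]
The integral is a finite sum $\phi(\lambda)=\sum_iB(t_\lambda v_i,v_i')$, and $\phi=\eta\nu^{1/2}$ near $0$.

By Step 1, $\phi$ is bounded, so $e(\eta)\geq-1/2$. Suppose equality holds. Then $\phi\,\eta^{-1}\nu^{-1/2}$ is again the Fourier transform of a finite measure. Its mean along any F{\o}lner sequence of $F^\times$ is the mass at the trivial character. The mean towards $0$ is $1$, so the mean towards $\infty$ is $1$. This forces $\eta\nu^{1/2}$ to be one of the characters in Step 2.
\end{proof}

\begin{proposition}\label{prop:glue}
Let $(\pi,V)$ be irreducible with unitary central character. Suppose the spaces $V_S$ with $\det S\neq0$ carry finite seminorms, not all zero, such that:
\begin{enumerate}
\item[a)] each map $m(A):V_{A^tSA}\to V_S$ is bounded, and isometric for $A\in\Or(S)$,
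\item[b)] for each $a\in\Sq$, the resulting Kirillov seminorm on $W^a$ is finite and $\Mp$-bounded.
\end{enumerate}
Then $\pi$ is uniformly bounded. The constant depends only on the bounds in b) and finitely many of the bounds in a).
\end{proposition}
\begin{proof}
Let $B_2\subset\GL(2,F)$ be the upper triangular group, with right Haar measure. Summing over $S=\diag(a,b)$ with $a,b\in\Sq$, put
\[\cN(v)^2=\sum_S\int_{\Or(S)\backslash\GL(2,F)}\|(m(A)v)_S\|^2dA,\qquad \cN'(v)^2=\sum_S\int_{B_2}\|(m(A)v)_S\|^2dA.\]
The $B_2$-orbits of these $S$ are open, have finite stabilizers and cover almost all forms. So a) implies $\cN\asymp\cN'$. Clearly $\cN$ is invariant under $P\cap G'$.

In the coordinates $A=\diag(1,t)u(x)\diag(c,1)$, the measure on $B_2$ is $|t|^{-1}d^\times t\,dx\,d^\times c$. Let $\Phi_{a,c}\in C_c^\infty(F)\otimes W^a$ be the image of $m(\diag(c,1))v$. Since $\omega_a(d(t))$ multiplies absolute values at $0$ by $|t|^{1/2}$, we get
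\[\cN'(v)^2=\sum_{a\in\Sq}\int_{F^\times}\int_F\|\Phi_{a,c}(x)\|^2\,dx\,d^\times c\]
with the Kirillov seminorm inside. The inner integral is the tensor product seminorm on $\omega_a\otimes W^a$, and $L$ commutes with $m(\diag(c,1))$. By b), $\cN'$ is $L$-bounded. By \eqref{eq:generation}, $\cN$ is $G'$-bounded.

The vectors with $\cN(v)<\infty$ form a $G'$-submodule $V'$. It contains all vectors whose $N$-spectrum consists of non-degenerate forms. Hence $(V/V')_S=0$ for $\det S\neq0$. But $V|_{G'}$ is a finite sum of $G$-conjugate irreducible representations, and each has a non-zero space of such coinvariants. So $V'=V$, and Lemma~\ref{lem:basic}\,iii) applies.
\end{proof}

\begin{proposition}\label{prop:IIb}
An irreducible representation $\chi\Ione_{\GL(2)}\rtimes\sigma$ with unitary central character and $|e(\chi)|<1$ is uniformly bounded.
\end{proposition}
\begin{proof}
It is unitary if $e(\chi)=0$, and it is isomorphic to $\chi^{-1}\Ione\rtimes\chi^2\sigma$. So assume $-1<e(\chi)<0$. The group $J$ has two orbits on Lagrangian planes. On sections over the closed orbit, $N_{11}$ acts trivially. The open orbit contains $\langle\bff_1,\be_2\rangle$, whose stabilizer $d(F^\times)N_{12}N_{22}$ acts on the fibre by $\chi\nu^{3/2}$. By \eqref{eq:FJ} we get $W^a\cong I(\mu)$ with $e(\mu)=e(\chi)$.

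Thus $V_S$ is a line for $\det S\neq0$. The group $\Or(S)$ is generated by reflections, so it acts on this line by signs. Any norms on these lines satisfy a) of Prop.~\ref{prop:glue}, and they satisfy b) by Lemma~\ref{lem:rankone}.
\end{proof}

\begin{proposition}\label{prop:Klingen}
Let $\tau$ be essentially square-integrable. An irreducible representation $\chi\rtimes\tau$ with unitary central character and $|e(\chi)|<3/2$ is uniformly bounded.
\end{proposition}
\begin{proof}
We apply Lemma~\ref{lem:interpol} to $\nu^z\chi\rtimes\nu^{-z/2}\tau$. For $1<|e(\chi)|<3/2$, the representation $\chi\rtimes\tau$ is irreducible and isomorphic to $\chi^{-1}\rtimes\chi\tau$. It therefore suffices to treat $e(\chi)=-r$ for all but finitely many $r\in(1,3/2)$, uniformly under unitary unramified twists of $\chi$. We verify the hypotheses of Prop.~\ref{prop:glue}. They involve only $\tau|_{\SL(2,F)}$, so we may take $\tau$ fixed and unitary, realized in its Kirillov model of functions of $y\in F^\times$.

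\emph{Step 1: seminorms on $V_S$.}
Identify $Q\backslash G$ with the set of lines in $F^4$. On sections over the closed $P$-orbit, $N$ has only degenerate spectrum. So $V_S$ can be computed from the sections $f$ supported on the open $P$-orbit. Let $w_1$ be the Weyl element of $\SL(2,F)$ acting on $\langle\be_1,\bff_1\rangle$. For $S_{22}\neq0$ put
\[\ell_S(f)=\int_{N/N_{22}}f(w_1n(X))(S_{22})\,\psi(-\tr SX)\,dX.\]
For $\xi=A^{-1}\be_2$ with $S(\xi)\neq0$, put
\[H_f(\xi)=\chi(\det A)|\det A|^{-1}\,\ell_{A^{-t}SA^{-1}}(m(A)f).\]
If $A$ is multiplied on the left by $\sm\alpha0\ast\delta$, a change of variables multiplies the last factor by $\chi(\alpha)^{-1}|\alpha\delta|\,\omega_\tau(\delta)^{-1}$. So $H_f$ is well defined, and homogeneous with character $\chi^{-1}\omega_\tau$. It depends only on the class of $f$ in $V_S$. The element $m(A)$ acts on these functions by substitution in $\xi$, up to a scalar that has modulus one if $\det A=\pm1$.

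The function $g=|S(\xi)|^{-r/2}H_f$ is homogeneous with a unitary character. The measure $dx/|S(x,1)|$ on the anisotropic lines is $\Or(S)$-invariant. Define the seminorm on $V_S$ as the Sobolev norm $\|g\|_r$ for this measure, where $\cF_k$ consists of the invariants of the $k$-th congruence subgroup of $\SO(S)$. These subgroups are normal in $\Or(S)$, so a) holds. Finiteness will follow from Steps 3 and 4.

\emph{Step 2: the Fourier--Jacobi module.}
Fix $a,b\in\Sq$. Put $S=\diag(a,b)$ and $W=W^a$. The group $J$ has three orbits on lines. The point $\langle\be_1\rangle$ does not contribute to $W$. The line $\langle\be_2\rangle$ has stabilizer $J_0$, and its orbit contributes the module \eqref{eq:FJ} for the character $\chi\nu^2$. The sections supported on the open orbit form $C_c^\infty(U)\otimes\tau$, and the $\psi_a$-coinvariants of $C_c^\infty(U)$ are $\omega_a\otimes\omega_{-a}$. This gives an exact sequence
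\[0\longrightarrow W^\circ=\omega_{-a}\otimes\tau\longrightarrow W\stackrel{\mathrm{pr}}\longrightarrow I(\mu)\longrightarrow0,\qquad e(\mu)=\tfrac12-r.\]
Explicitly, $W^\circ$ is the space of functions
\[\Phi(x,y)=\int_{N_{11}N_{12}}f\bigl(w_1n(X)m(u(x))\bigr)(y)\,\psi(-aX_{11}+2axX_{12})\,dX.\]
For an element of $W^\circ_b\subset V_S$, the function $H_f$ thus vanishes near $\langle\be_1\rangle$, and
\[h(x):=H_f(-x,1)=\Phi(x,y)\qquad\text{with } y=ax^2+b.\]

Let $D$ be the quaternion division algebra over $F$. By \cite[Thm.~4.2, Thm.~15.1]{JL}, there is an irreducible unitary representation $\varrho$ of $D^\times$ with the following property. For a unit vector $v_0$ of $\varrho$, the map
\[\varphi\longmapsto\bigl(\delta\mapsto|\Nrd\delta|^{-1}\varphi(\Nrd\delta)\,\varrho(\delta)^{-1}v_0\bigr)\]
embeds the Kirillov model of $\tau$ into the Weil representation of $\SL(2,F)$ on $C_c^\infty(D)\otimes\varrho$. Applying it in the variable $y$, we embed $W^\circ$ into the Weil representation $C_c^\infty(Y)\otimes\varrho$ of the quadratic space
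\[Y=F\oplus D,\qquad (x,\delta)\longmapsto\Nrd\delta-ax^2.\]

Let $\Gamma_k\subset\Or(Y)$ be the congruence subgroups of a lattice. Let $\cK\subset L^2(Y)\otimes\varrho$ be the Hilbert space with norm $\|\cdot\|_r$, where $\cF_k$ is the space of $\Gamma_k$-invariants. Since $\Mp$ commutes with $\Or(Y)$, it acts unitarily on $\cK$. Moreover $\cK$ is tempered. Indeed, it is a direct sum of rescaled subrepresentations of $L^2(F)\otimes L^2(D)\otimes\varrho$, and $L^2(D)$ is a sum of discrete series.

The norm of $\cK$ is the Kirillov norm attached to the analogous Sobolev norms on the quadrics $Y_b=\{\Nrd\delta-ax^2=b\}$, suitably scaled. The restriction to $Y_b$ of the image of $\Phi$ is
\[\Psi(x,\delta)=|y|^{-1}h(x)\,\varrho(\delta)^{-1}v_0.\]

\emph{Step 3: $\|\Psi\|_r\asymp\|g\|_r$ on $W_b^\circ$.}
Fix a large $j_0$. Divide $\{x:y\neq0\}$ into the following pieces, where $j\geq j_0$: the shells $\Sigma_j=\{|x|=q^j\}$, the shells $\Sigma'_j=\{q^{-2j-1}\leq|y|\leq q^{-2j}\}$ around each root of $y$ in $F$, and a compact remainder $\Sigma$. Let $[h]$ denote the Sobolev norm on a piece, in the coordinate $\varpi^jx$, $\varpi^{-2j}y$ or $x$ respectively. We claim that both $\|\Psi\|_r^2$ and $\|g\|_r^2$ are equivalent to
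\begin{equation}\label{eq:pieces}
[h]_\Sigma^2+\sum_jq^{-j}[h]^2_{\Sigma_j}+\sum_{\text{roots}}\sum_jq^{2rj}[h]^2_{\Sigma_j'}.
\end{equation}
The three regions are unions of orbits of deep congruence subgroups, so we can treat them separately.

Consider $\Psi$ first. The orbit maps of $\Or(Y)$ are submersions onto the quadrics at all non-zero points, including the null cone. By homogeneity and compactness of the unit sphere, the orbit $\Gamma_kv$ lies between the balls of radius $q^{-k\pm c}|v|$ in its quadric, for large $k$ and a constant $c$. Over each piece, after rescaling, $\Psi$ is the pull-back of $h$ along a submersion, multiplied by a locally constant factor. Both are uniform in $j$, apart from the size of $|y|^{-1}$. Also $\int|\Psi|^2$ is a constant multiple of $\int|h|^2dx/|y|$. This gives the first two terms of \eqref{eq:pieces}. Near a root, $\delta\in D\cong F^4$ is a coordinate on $Y_b$ and $\Psi$ is locally constant. Since $r<2$, Lemma~\ref{lem:sobolev} applies with $n=4$. It gives the weights $q^{(2r-4)j}|y|^{-2}\asymp q^{2rj}$.

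Now consider $g$, which equals $|y|^{-r/2}h$ on the affine line. The group $\SO(S)$ acts submersively on anisotropic lines, which gives the first term. Near a root it acts by multiplication on a local coordinate vanishing there. This gives the third term, because $|y|^{-r}\asymp q^{2rj}$. Near $\langle\be_1\rangle$ use the coordinate $1/x$. There $g$ vanishes at the origin and $r>1/2$, so Lemma~\ref{lem:sobolev} applies with $n=1$. It gives the weights $q^{(2r-1)j}|y|^{-r}\asymp q^{-j}$. This proves the claim.

\emph{Step 4: extension to $W$.}
The Bernstein center of $\Mp$ is the ring of regular functions on the variety of cuspidal supports \cite{BD}. The component of $I(\mu)$ is $\CC^\times$ or an affine line, so it has a coordinate $z$. Let $\zeta$ be the element equal to $z-z(\mu)$ on this component and to $1$ on all others. It annihilates $I(\mu)$, so $\zeta W\subset W^\circ$.

The tempered representations in this component have cuspidal support on the unitary circle or in a finite set. After excluding finitely many $r$, the element $\zeta$ therefore has a bounded inverse on $\cK$. Then $\iota=\zeta^{-1}\circ\zeta:W\to\cK$ is equivariant and extends the embedding of $W^\circ$. Since $-1<e(\mu)<0$, Lemma~\ref{lem:rankone} shows that
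\[\|\iota(v)\|_r^2+\|\mathrm{pr}(v)\|^2\]
defines a finite $\Mp$-bounded Kirillov seminorm on $W$. It comes from the seminorms $\|\iota(v)|_{Y_b}\|_r^2+|\mathrm{pr}(v)_b|^2$ on the spaces $W_b=V_S$.

It remains to compare these with the seminorms of Step 1. Choose a section $f_0$ of small support such that $H_{f_0}$ is supported near $\langle\be_1\rangle$ and $H_{f_0}(\be_1)\neq0$. Then $V_S=W_b^\circ\oplus\CC f_0$. For $v\in W_b^\circ$, either seminorm satisfies
\[\|v+cf_0\|\asymp\|v\|+|c|,\]
because $c$ is a continuous functional for it. For the seminorm just defined, $c$ is a multiple of $\mathrm{pr}$. For the seminorm of Step 1, $c$ is a multiple of evaluation at $\be_1$, which is continuous by Lemma~\ref{lem:sobolev}. By Step 3 the two seminorms are equivalent, and b) follows.

Finally, let $\chi$ run over a circle of unitary unramified twists. The spaces $W^\circ$ and $\cK$ do not change, and Step 3 and the bound for $\zeta^{-1}$ are uniform. Locally on the circle we can keep $f_0|_K$ fixed, together with a vector $\tilde f_0\in W$ representing it, defined over the ring of the universal unramified twist. Then $H_{f_0}$ and $\mathrm{pr}(\tilde f_0)_b$ vary continuously. The vector $\zeta\tilde f_0$ is a polynomial function of the twist with values in a finite-dimensional subspace of $W^\circ$. So all constants are locally bounded on the circle, hence bounded.
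\end{proof}

\begin{proposition}\label{prop:Siegel}
Let $\tau$ be essentially square-integrable. An irreducible representation $\tau\rtimes\sigma$ with unitary central character and $|e(\tau)|<1/2$ is uniformly bounded.\footnote{As in \cite{KS}, we continue a normalized family of operators on a fixed Hilbert space.}
\end{proposition}
\begin{proof}
Change notation so that $\tau$ is unitary. Let $\pi_s$ be the representation of $G'$ induced from $\nu^{-s}\tau$ along the opposite parabolic $\bar P$. Its sections satisfy $f(m(A)g)=|\det A|^{-3/2-s}\tau(A)f(g)$. By Lemma~\ref{lem:basic}\,iii), it suffices to show that the irreducible subquotients of $\pi_s$ are uniformly bounded for $|\re s|<1/2$.

Let $E=L^2(F^\times,d^\times y)$ be the unitary Kirillov model of $\tau$. For imaginary $s$, the transform $\hat f(S)=\int f(n(X))\psi(-\tr SX)dX$ realizes the completion of $\pi_s$ on the space $\cH$ of $E$-valued $L^2$-functions of $S$. The group $N$ acts by multiplication with characters, and
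\[(\pi_s(m(A))\hat f)(S)=|\det A|^{3/2-s}\tau(A)\hat f(A^tSA).\]

Let $E_\fo$ be the space of functions on $\fp^{-1}\setminus\fo$ that are invariant under translation by $\fo$. For a disc $\fb=\beta+\alpha\fo$, put $g_\fb=\sm\alpha\beta01$ and $E_\fb=\tau(g_\fb)E_\fo$. Functions in $E_\fb$ are supported on $|y|=q/|\alpha|$. Fix $r\in(1/4,1/2)$ and put
\[\check\varphi(x)=\int\varphi(y)|y|^{1/2+2r}\psi(-xy)\,d^\times y.\]
This maps $E_\fb$ onto the space of Haar components for $\fb$, with $\|\check\varphi\|\asymp|y|^{2r}\|\varphi\|$. It follows that $C_c^\infty(F^\times)$ is the orthogonal sum of the $E_\fb$.

Identify $\fb$ with the vertex $g_\fb F^\times\GL(2,\fo)$ of the tree of $\GL(2,F)$. For $S\neq0$ put
\[R(S,\fb)=|\det g_\fb|^{-1}\max_{i,j}|(g_\fb^tSg_\fb)_{ij}|\ \asymp\ |y|\sup_{x\in\fb}|S(x,1)|.\]
Then $R(A^tSA,\fb)=|\det A|\,R(S,A\fb)$, and $R$ changes by a factor of at most $q$ along an edge. Regard $R$ as a positive diagonal operator on $\cH$. For imaginary $s$, put $T_s(g)=R^{-s}\pi_s(g)R^s$. We show that for $g\in(P\cap G')\cup J$ this extends holomorphically to $|\re s|<r$, with a bound independent of $g$ and $s$.

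\emph{Step 1: the group $P$.}
On $N$ nothing depends on $s$. Apart from a unitary change of the variable $S$, the block of $T_s(m(A))$ from $E_{\fb'}$ to $E_\fb$ is that of $\tau(A)$, multiplied by $(R(S,A\fb')/R(S,\fb))^s$. Let $d$ be the distance from $\fb$ to $A\fb'$. The block of $\tau(A)$ is $O(q^{-d})$, because $\tau$ is cuspidal or a twist of the Steinberg representation. So the block of $T_s(m(A))$ is $O(q^{-(1-r)d})$. Summation over spheres of radius $d$ has norm $O((d+1)q^{d/2})$ on $\ell^2$ of the tree. Since $r<1/2$, the sum over $d$ converges in operator norm.

\emph{Step 2: the group $J$.}
The open orbit of $J$ in $\bar P\backslash G$ contains the big cell. The group $J\cap\bar P$ is generated by $\bar n(F)\subset L$ and the $m(A)$ with $A=\sm1\ast0\ast$. For these $A$, multiplication by $|y|^s$ intertwines $\nu^{-s}\tau$ with $\tau$. Hence
\[T_s(g)=\Delta^{-s}\pi_0(g)\Delta^s\qquad\text{for } g\in J,\qquad\text{where }\Delta=|y|R.\]
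It suffices to prove, uniformly in $g\in J$, that
\begin{equation}\label{eq:Delta}
\|\Delta^r\pi_0(g)f\|\ll\|\Delta^rf\|\qquad\text{for } f\in\mathcal V_0:=C_c^\infty(N)\otimes C_c^\infty(F^\times).
\end{equation}
Indeed, the $f\in\mathcal V_0$ with $\hat f(0)=0$ form a dense subspace stable under all $\Delta^s$. So \eqref{eq:Delta} bounds $T_s(g)$ for $\re s=-r$. Taking adjoints gives $\re s=r$, and the three lines theorem gives the strip.

Let $\mathcal V\supset\mathcal V_0$ be the $J$-module of sections of $\pi_0$ that are supported on the open $J$-orbit and take values in $C_c^\infty(F^\times)$ on $J$. For $f\in\mathcal V$ and $g\in J$, put $f^\flat(g)=\check\varphi(0)$ with $\varphi=f(g)$. Then
\[f^\flat(d(t)\bar n(x)g)=\omega_\tau(t)|t|^{2r-1}f^\flat(g),\]
and $f^\flat$ has compact support modulo $L$. So for $h\in U$, the function $z\mapsto f^\flat(n(z)h)$ belongs to the principal series $I(\omega_\tau^{-1}\nu^{-2r})$ of $L$. It is locally constant and compactly supported in $h$. By Lemma~\ref{lem:rankone},
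\[\cN(f)^2=\int_U\|f^\flat(n(\cdot)h)\|^2dh\]
is a $J$-bounded seminorm on $\mathcal V$.

Write $h=m(u(-x))n(X)$ with $X_{22}=0$, and put $\xi=(x,1)^t$. Then $f^\flat(n(z)h)=\check\varphi(x)$ for $\varphi=f(n(X+z\xi\xi^t))$. The variable dual to $z$ is $S(x,1)$. For $f\in\mathcal V_0$, Plancherel's formula and Lemma~\ref{lem:haar} therefore give
\[\cN(f)^2\asymp\iint|\check\varphi_S(x)|^2|S(x,1)|^{2r}dx\,dS\asymp\|\Delta^rf\|^2,\qquad\text{where }\varphi_S=\hat f(S).\]
The truncations of $\pi_0(g)f$ to $\{n(X):X_{22}\in\fp^{-k}\}$ lie in $\mathcal V_0$. They converge to $\pi_0(g)f$ in $\cH$, and also for $\cN$ by Lemma~\ref{lem:rankone}. By Fatou's lemma,
\[\|\Delta^r\pi_0(g)f\|\ll\cN(\pi_0(g)f)\ll\cN(f)\ll\|\Delta^rf\|.\]
This is \eqref{eq:Delta}.

\emph{Step 3: identification.}
By \eqref{eq:generation}, $T_s(g)$ extends to the strip for all $g\in G'$, with a uniform bound. The identity theorem shows that $T_s$ is a representation. Its coefficients are continuous by Vitali's theorem. The projection onto the invariants of a compact open subgroup is holomorphic in $s$, so its rank is constant and finite. Thus the smooth vectors of $T_s$ form an admissible, uniformly bounded representation. Its character is holomorphic in $s$ and equals that of $\pi_s$ for imaginary $s$, hence throughout the strip. So it has the same irreducible subquotients as $\pi_s$. Apply Lemma~\ref{lem:basic}\,ii) and let $r\to1/2$.
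\end{proof}

\begin{proof}[Proof of Thm.\,\ref{thm:main}]
The central character of a uniformly bounded representation is unitary, so assume this of $\pi$. Cuspidal representations and those of types IVa, IVd, V, VI, VIII, IX and XI are then unitarizable \cite{ST}, \cite[Table A.2]{RS}. For the other types we use the Jacquet modules in \cite[Tables A.3, A.4]{RS}.

Let $\pi=\chi_1\times\chi_2\rtimes\sigma$ be of type I. By Weyl conjugation, assume $e_i=e(\chi_i)\geq0$. The Siegel exponents are $\sigma$, $\chi_1\sigma$, $\chi_2\sigma$ and $\chi_1\chi_2\sigma$. All are generic, and $e(\sigma)=-(e_1+e_2)/2$. The quotients $\eta\eta'/\omega_\pi$ are $1$, $\chi_i^{\pm1}$ and $\chi_1^{\pm1}\chi_2^{\pm1}$. None of them equals $\nu^{-1}$, because $\pi$ is irreducible. By Prop.~\ref{prop:necP}, the condition $k:=e_1+e_2<1$ is necessary.

Conversely, $\pi$ is unitary if $k=0$. For $0<k<1$ consider
\[\pi_z=\chi_1\nu^{kz-e_1}\times\chi_2\nu^{e_1-kz}\rtimes\sigma,\qquad0\leq\re z\leq1.\]
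On either boundary line, $\pi_z$ is irreducible, one character is unitary and the other has exponent $k$. After a Weyl conjugation, $\pi_z|_{G'}$ is Klingen induced from a unitary character and a principal series $I(\mu)$ with $e(\mu)=-k$. By Lemmas~\ref{lem:rankone} and~\ref{lem:basic}, these $\pi_z$ are uniformly bounded with a common constant. Lemma~\ref{lem:interpol} then covers $\pi=\pi_{e_1/k}$.

For $\pi=\tau\rtimes\sigma$ of type IIa or X, the generic Siegel exponents $\omega_\tau\sigma$ and $\sigma$ satisfy $e(\eta)=\pm e(\tau)$. Type IIa has one more exponent, with $e(\eta)=1/2$. Suppose $\pi$ is uniformly bounded. Then Prop.~\ref{prop:necP} gives $|e(\tau)|\leq1/2$. Equality would force $\eta'=\eta$ and so $\omega_\tau=\nu^{\pm1}$, contrary to irreducibility. Sufficiency is Prop.~\ref{prop:Siegel}.

For type IIb, the Jacquet module along $Q$ contains $\nu^{-1/2}\chi^{\pm1}$ tensored with a principal series. By Prop.~\ref{prop:necQ} the condition $|e(\chi)|<1$ is necessary, and by Prop.~\ref{prop:IIb} it is sufficient.

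For $\pi=\chi\rtimes\tau$ of type IIIa or VII, the Jacquet module along $Q$ contains $\chi\otimes\tau$ and $\chi^{-1}\otimes\chi\tau$. By Prop.~\ref{prop:necQ} the condition $|e(\chi)|<3/2$ is necessary, and by Prop.~\ref{prop:Klingen} it is sufficient.

The representation $\chi\rtimes\sigma\Ione$ of type IIIb has the generic Siegel exponents $\nu^{-1/2}\chi\sigma$ and $\nu^{-1/2}\sigma$, with $e(\eta)=-1/2\pm e(\chi)/2$. Prop.~\ref{prop:necP} forces $e(\chi)=0$, and then $\pi$ is unitary.

Type IVb has the constituent $\nu^{-2}\otimes\nu\sigma\St$ along $Q$, which Prop.~\ref{prop:necQ} excludes. Type IVc has the generic Siegel exponent $\nu^{-3/2}\sigma$, which Prop.~\ref{prop:necP} excludes.
\end{proof}

\section{Table}\label{sec:table}
Table~\ref{tab:ub} runs through the classification of Sally and Tadi\'c \cite{ST}, with the labels of \cite[Table A.1]{RS}. In it, $\chi,\chi_i,\sigma$ are characters of $F^\times$, the character $\xi$ has order two, and $\tau$ is a cuspidal representation of $\GL(2,F)$. Type IX requires $\xi\tau\cong\tau$ and type XI requires $\omega_\tau=1$. In types I, II, III, VII and X the induced representation is assumed to be irreducible.

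\begin{table}[ht]
\centering
\caption{Uniform boundedness of the irreducible smooth representations of $\GSp(4,F)$ with unitary central character.\label{tab:ub}}
\begin{small}
\begin{tabular}{llc}
\toprule
type & $\pi$ & uniformly bounded\\\midrule
I & $\chi_1\times\chi_2\rtimes\sigma$ & $|e(\chi_1)|+|e(\chi_2)|<1$\\
IIa & $\chi\St\rtimes\sigma$ & $|e(\chi)|<1/2$\\
IIb & $\chi\Ione\rtimes\sigma$ & $|e(\chi)|<1$\\
IIIa & $\chi\rtimes\sigma\St$ & $|e(\chi)|<3/2$\\
IIIb & $\chi\rtimes\sigma\Ione$ & $e(\chi)=0$\\
IVa & $\sigma\St_{\GSp(4)}$ & always\\
IVb & $L(\nu^2,\nu^{-1}\sigma\St)$ & never\\
IVc & $L(\nu^{3/2}\St,\nu^{-3/2}\sigma)$ & never\\
IVd & $\sigma\Ione_{\GSp(4)}$ & always\\
Va--d & constituents of $\nu\xi\times\xi\rtimes\nu^{-1/2}\sigma$ & always\\
VIa--d & constituents of $\nu\times1\rtimes\nu^{-1/2}\sigma$ & always\\\midrule
VII & $\chi\rtimes\tau$ & $|e(\chi)|<3/2$\\
VIIIa,b & constituents of $1\rtimes\tau$ & always\\
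IXa,b & constituents of $\nu\xi\rtimes\nu^{-1/2}\tau$ & always\\\midrule
X & $\tau\rtimes\sigma$ & $|e(\tau)|<1/2$\\
XIa,b & constituents of $\nu^{1/2}\tau\rtimes\nu^{-1/2}\sigma$ & always\\\midrule
 & cuspidal & always\\
\bottomrule
\end{tabular}
\end{small}
\end{table}

\begin{thebibliography}{99}
\bibitem{ACD} Astengo, F., Cowling, M., Di Blasio, B.: Uniformly bounded representations of $\mathrm{SL}(2,\mathbb R)$. arXiv:1706.09312

\bibitem{BD} Bernstein, J. (r\'edig\'e par P. Deligne): Le ``centre'' de Bernstein. In: Repr\'esentations des groupes r\'eductifs sur un corps local, pp. 1--32. Hermann (1984)

\bibitem{Ca} Casselman, W.: Introduction to the theory of admissible representations of $p$-adic reductive groups. Notes (1995)

\bibitem{CCRSW} Coifman, R., Cwikel, M., Rochberg, R., Sagher, Y., Weiss, G.: A theory of complex interpolation for families of Banach spaces. Adv. Math. \textbf{43}, 203--229 (1982)

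\bibitem{Co} Cowling, M.: The Kunze--Stein phenomenon. Ann. of Math. \textbf{107}, 209--234 (1978)

\bibitem{EM} Ehrenpreis, L., Mautner, F.: Uniformly bounded representations of groups. Proc. Nat. Acad. Sci. USA \textbf{41}, 231--233 (1955)

\bibitem{HSS} Haagerup, U., Steenstrup, T., Szwarc, R.: Schur multipliers and spherical functions on homogeneous trees. arXiv:0908.4424

\bibitem{Ho} Howe, R.: On a notion of rank for unitary representations of the classical groups. In: Harmonic Analysis and Group Representations, pp. 223--331. Liguori (1982)

\bibitem{HM} Howe, R., Moore, C.: Asymptotic properties of unitary representations. J. Funct. Anal. \textbf{32}, 72--96 (1979)

\bibitem{JL} Jacquet, H., Langlands, R.: Automorphic Forms on $GL(2)$. Lecture Notes in Mathematics, vol. 114. Springer (1970)

\bibitem{KS} Kunze, R., Stein, E.: Uniformly bounded representations I, II, III. Amer. J. Math. \textbf{82}, 1--62 (1960); \textbf{83}, 723--786 (1961); \textbf{89}, 385--442 (1967)

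\bibitem{MZ} Mantero, A., Zappa, A.: The Poisson transform and representations of a free group. J. Funct. Anal. \textbf{51}, 372--399 (1983)

\bibitem{RS} Roberts, B., Schmidt, R.: Local Newforms for $GSp(4)$. Lecture Notes in Mathematics, vol. 1918. Springer (2007)

\bibitem{Sa} Sally, P.: Unitary and uniformly bounded representations of the two by two unimodular group over local fields. Amer. J. Math. \textbf{90}, 406--443 (1968)

\bibitem{ST} Sally, P., Tadi\'c, M.: Induced representations and classifications for $GSp(2,F)$ and $Sp(2,F)$. M\'em. Soc. Math. France \textbf{52}, 75--133 (1993)

\bibitem{We} Weissman, M.: The Fourier--Jacobi map and small representations. Represent. Theory \textbf{7}, 275--299 (2003)

\bibitem{WM} Wiener, N., Masani, P.: The prediction theory of multivariate stochastic processes I. Acta Math. \textbf{98}, 111--150 (1957)
\end{thebibliography}
\end{document}
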